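# A sharp criterion for nodal entire solutions of superlinear equations with indefinite weights and Hardy potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franca and Sfecci constructed radial fast and slow decay solutions of $\Delta u+h(|x|)|x|^{-2}u+f(u,|x|)=0$ with any number of zeros. Their weight changes sign once, and their equation is strictly supercritical at infinity. For $f=K(r)|u|^{q-2}u$ we obtain the same structure with arbitrary sign changes of $K$, under a condition at infinity that reaches into the critical case. For eventually monotone normalized weights with one regular sign change, this condition is also necessary. We prove uniqueness in every nodal class under a concavity condition on the positive part of $K$ alone. We also extend their theorem for general $f$.

## 1. Introduction and results

Let $n>2$ and consider
$$u''+\frac{n-1}{r}u'+\frac{h(r)}{r^2}u+f(u,r)=0,\qquad r>0. \tag{1}$$
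As in [9], $h<(n-2)^2/4$ is continuous, with limits $\eta,\beta<(n-2)^2/4$ at $0$ and $\infty$, and
$$(h-\eta)/r\in L^1(0,1),\qquad (h-\beta)/r\in L^1(1,\infty).$$
Put $\kappa(c)=\frac12\big(n-2-\sqrt{(n-2)^2-4c}\big)$ and $\nu=\sqrt{(n-2)^2-4\beta}$. For $f=0$, equation (1) has positive solutions
$$\phi_0\sim r^{-\kappa(\eta)}\quad(r\to0),\qquad \phi_\infty\sim r^{2-n+\kappa(\beta)}\quad(r\to\infty).$$

The *regular* solution $u_d$ is defined by $u_d/\phi_0\to d$ as $r\to0$. A solution is *fast* if $u/\phi_\infty\to L\in\mathbb R\setminus\{0\}$ as $r\to\infty$, and *slow* if $u/\phi_\infty\to\pm\infty$. We study the following property.

> **(FS)** There are $0=A_0^*<A_0\le A_1^*<A_1\le A_2^*<\cdots$ such that, for every $j\ge0$, $u_{A_j}$ is fast with exactly $j$ zeros, and $u_d$ is slow with exactly $j$ zeros for $A_j^*<d<A_j$.

### Known results

Put $f_\alpha(y,r)=r^{\alpha+2}f(r^{-\alpha}y,r)$. The main theorem of Franca and Sfecci [9] gives (FS) under these principal hypotheses:

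- $uf\le0$ in a ball, and $\liminf_{|u|\to\infty}f/u\ge0$ outside it.
- For some $\alpha$ with $\max\{0,\kappa(\beta)\}<\alpha<(n-2)/2$, the function $f_\alpha$ converges as $r\to\infty$, and $r\partial_rf_\alpha$ decays like a power.
- The limit $f_\infty$ is superlinear, and $f_\infty(y)/y$ increases with $|y|$.

In their notation $\alpha=2/(l_s-2)$ and $2^*<l_s<\mathrm I(\beta)$. For $f=K|u|^{q-2}u$, the weight must change sign once and satisfy $K\sim cr^\delta$ at infinity, with $q>2(n+\delta)/(n-2)$. They point out that their method loses uniqueness, which they had proved in [8] for weights that are exact powers on each side of a sphere.

For positive weights, existence is treated in [13, 17, 5, 15] and uniqueness in [16]. Thresholds on the size of a perturbation are known in several critical problems without a sign-changing weight [1, 3, 4, 6, 7]. The exponent $\nu/2$ below is the analogue of the one behind the dimension restrictions in [1, 3, 7].

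### Power nonlinearities

Let $f=K(r)|u|^{q-2}u$, where $q>2$ and $K$ is measurable and locally bounded on $(0,\infty)$. Define
$$\mathcal K(r)=r^{2n-2}(\phi_0\phi_\infty)^{1+q/2}K(r).$$
For constant $h$ this is $r^{\,n-(n-2)q/2}K(r)$. At the origin we assume
$$\int_0^1r^{n-1}\phi_0^{q-1}\phi_\infty|K|\,dr<\infty,\qquad \limsup_{r\to0}\mathcal K(r)\le0. \tag{O}$$
The integral condition ensures that regular solutions exist. The second condition holds, in particular, if $K\le0$ near $0$.

**Theorem 1.** *Assume (O). Suppose that $\mathcal K$ is positive, continuous and monotone for large $r$, with limit $\mathcal K_\infty\in[0,\infty]$. Consider the condition*
$$\limsup_{r\to\infty}\ r^{\nu/2}\Big(1-\frac{\mathcal K_\infty}{\mathcal K(r)}\Big)=+\infty. \tag{S}$$

*(a) If (S) holds, then (FS) holds. No further assumption on the sign or regularity of $K$ is needed.*

*(b) Suppose that $K\le0$ on $(0,R)$, that $K$ is positive and $C^1$ on $(R,\infty)$, and that $K'/K$ is bounded below on $(R,R+1)$. If (S) fails, the numbers of zeros of all regular fast solutions are bounded. In this class, therefore, (FS) is equivalent to (S).*

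The supercritical case of [9] has $\mathcal K_\infty=0$, where (S) is automatic. For a critical example, take $h=0$, $q=2n/(n-2)$, and $K$ as in (b) with $K=1+cr^{-\ell}$ for large $r$, $\ell>0$. Then (FS) holds if and only if $c>0$ and $\ell<(n-2)/2$.

**Theorem 2.** *Assume (O). Let $K\le0$ on $(0,R)$, not almost everywhere zero, and let $K$ be positive and $C^1$ on $(R,\infty)$. Suppose that on $(R,\infty)$ the function $\log\mathcal K$ is concave in $\log(\phi_0/\phi_\infty)$. For constant $h$, this means that $rK'/K$ is nonincreasing there.*

*If $\mathcal K$ is nondecreasing on $(R,\infty)$, there is no regular fast solution. Otherwise there are $0=A_{-1}<A_0<A_1<\cdots\uparrow d^*\le\infty$ such that:*

- *$u_{A_j}$ is fast with exactly $j$ zeros;*
- *$u_d$ is slow with exactly $j$ zeros for $A_{j-1}<d<A_j$;*
- *$u_d$ blows up at some $r\le R$ for $d\ge d^*$.*

*Each $u_{A_j}$ is nondegenerate: the linearization of (1) has no nonzero solution that is $O(\phi_0)$ at $0$ and $O(\phi_\infty)$ at $\infty$.*

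### General nonlinearities

Let $f$ and $f_u$ be continuous, with $f(0,r)=f_u(0,r)=0$. Call $f$ *$\alpha$-flat* at an end of $(0,\infty)$ if $|\partial_yf_\alpha(y,r)|\le\varpi(|y|)$ for small $|y|$ and $r$ near that end, where $\varpi$ is nondecreasing and $\int_0\varpi(y)\,dy/y<\infty$.

**Theorem 3.** *Assume the following.*

1. *$f$ is $\alpha_0$-flat at $0$ for some $\alpha_0>\kappa(\eta)$.*
2. *For some $\alpha<(n-2)/2$, $f$ is $\alpha$-flat at $\infty$ and $f_\alpha(\cdot,r)\to f_\infty$ locally uniformly. The limit is locally Lipschitz, $f_\infty(y)/y\to+\infty$ as $|y|\to\infty$, and $yf_\infty(y)>2\int_0^yf_\infty$ for $y\ne0$.*
3. *There are $0<R_1<\dots<R_{2m+1}$, $m\ge0$, such that $uf\le0$ on $(0,R_1]$ and on each $[R_{2i},R_{2i+1}]$. On each $[R_{2i-1},R_{2i}]$, and on each compact subset of $[R_{2m+1},\infty)$, we have $uf\ge-C(1+u^2)$. Each $[R_{2i-1},R_{2i}]$ contains an interval on which $f/u\to+\infty$ uniformly as $|u|\to\infty$.*

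*Then (FS) holds for both families $u_{\pm d}$, with $A_j^\pm$ the least $d>0$ for which $u_{\pm d}$ is fast with $j$ zeros. Of the two solutions $u_{\pm A_j^\pm}$, one has limit $L=B_j^+>0$ and the other has $L=-B_j^-<0$. Both sequences $(B_j^\pm)$ are strictly increasing.*

This is the full conclusion of the main theorem of [9], which treats $m=0$. We allow any finite number of sign changes. We drop the lower bound on $\alpha$, the decay of $r\partial_rf_\alpha$, and the monotonicity of $f_\infty(y)/y$.

We have made two pointwise hypotheses of [9] uniform. The lower bound on $f/u$ is locally uniform in $r$, and $f_u(0,r)=0$ is quantified by flatness. Some condition of the second kind is needed in [9] as well: if $f_\alpha=y/|\log|y||$ near $y=0$, no solution is fast.

The Kelvin transform exchanges $0$ and $\infty$. As in [9], it gives a dual of each theorem, with singular solutions in place of slow ones.

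### Methods

Theorem 1(a) rests on two new steps. Proposition 5 shows that the shooting curve is unbounded for an arbitrary sign pattern; for finitely many sign changes, such statements go back to Butler [2], see also [14]. Its proof writes an area as an average winding number, an idea familiar from the Calabi invariant [10]. Lemma 8 shows that (S) prevents nodal classes from being skipped.

Theorem 2 uses the linearization method of Kolodner, Coffman and Kwong; see [12, 16]. The last step of Theorem 3 uses lifted polar coordinates as in [5, 9].

## 2. Preliminaries

In the variable $\log r$, the functions $r^{(n-2)/2}\phi_0$ and $r^{(n-2)/2}\phi_\infty$ solve $y''=((n-2)^2/4-h)y$. The coefficient is positive, and at each end it is an $L^1$ perturbation of a positive constant. So these two solutions exist and are positive, the first increasing and the second decreasing.

Hence $\omega=r^{n-1}(\phi_0'\phi_\infty-\phi_0\phi_\infty')$ is a positive constant, and $s=\phi_0/\phi_\infty$ increases from $0$ to $\infty$. Moreover $s\sim cr^\nu$ at infinity, and $r^{n-2}\phi_0\phi_\infty$ has positive limits at both ends. The Liouville substitution $u=\phi_\infty w(s)$ gives
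$$w''+g(s,w)=0,\qquad g=\omega^{-2}r^{2n-2}\phi_\infty^3f(\phi_\infty w,r). \tag{2}$$
From now on, primes denote $d/ds$. Regular means $w/s\to d$ at $0$, fast means $w\to L\neq0$, and slow means $w\to\pm\infty$.

In all three theorems, $\int_0^1s\sup_{|w|\le Cs}|g_w|\,ds<\infty$ for every $C$. The contraction principle, applied to $w/s$ in
$$w(s)=ds-\int_0^s(s-\tau)g(\tau,w(\tau))\,d\tau, \tag{3}$$
gives a unique regular solution $w_d$. It depends continuously on $d$, and in the power case it is $C^1$ in $d$. As $d\to0$, $w_d/d\to s$ in $C^1$ on bounded intervals.

Zeros of nontrivial solutions are simple. So the number $N(d)\le\infty$ of zeros of $w_d$ is lower semicontinuous. Where $wg\le0$, the function $|w|$ is convex. If this holds on $(0,s_1]$ and $d>0$, then $sw_d'\ge w_d\ge ds$ there.

Where $w\ne0$, put $\zeta=sw'/w$ and $Y=s^2g/w$. Then
$$s\zeta'=\zeta(1-\zeta)-Y. \tag{4}$$
At a zero of $w$, $\zeta$ tends to $-\infty$ from the left and to $+\infty$ from the right.

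We use the following classical fact [11, Ch. XI].

> **(L)** If $\int^\infty s|V|\,ds<\infty$, then $\Psi''+V\Psi=0$ has a solution with $(\Psi,s\Psi')\to(1,0)$ and a solution with $(\Psi/s,\Psi')\to(1,1)$.

**Lemma 4.** *Let $wg\ge-C(1+w^2)$ on a compact interval $J$. A family of solutions with at most $j$ zeros in $J$ is bounded in $C^1(J)$ in either of these cases:*

*(i) $\min_J(|w|+|w'|)$ is bounded on the family;*

*(ii) $g/w\to+\infty$ as $|w|\to\infty$, uniformly on some subinterval.*

*Proof.* (i) Between zeros, $|w|''\le C(1+|w|)$. Gronwall's inequality bounds $|w|$ on a nodal interval in terms of the data at one of its points. The equation then bounds $w'$. Repeat this over at most $j+1$ intervals.

(ii) The subinterval contains a zero-free interval of a fixed length $3\ell$. Choose $M$ with $g/w>(\pi/\ell)^2$ for $|w|\ge M$. By Sturm comparison, $|w(s_1)|\le M$ at some $s_1$ in the middle third. The function $|w|+2M\ell^{-2}(s-s_1)^2$ has an interior minimum on $[s_1-\ell,s_1+\ell]$. There $|w|\le M$ and $|w'|\le4M/\ell$, so (i) applies. ∎

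**Notation for Sections 3–6.** Put $p=q-1$, $b=q/2-1$ and $w^p=|w|^{p-1}w$. Fix $\varepsilon\in(0,b/p)$, so that $\varepsilon<1/2$. With $k=\omega^{-2}\mathcal K$, we have $g=aw^p$, where $a=ks^{-2-b}$. Condition (S) reads
$$\limsup_{s\to\infty}\sqrt s\,\big(1-k_\infty/k(s)\big)=\infty .$$

Put $t=\log s$ and $x=w/\sqrt s$, with dots denoting $d/dt$. Then
$$\ddot x-\tfrac14x+kx^p=0,\qquad Y=k|x|^{q-2}.$$
The Pohozaev function is
$$H=\frac{\dot x^2}2-\frac{x^2}8+\frac{k|x|^q}q=\frac{w'(sw'-w)}2+\frac{sa|w|^q}q=\frac{w^2}{2s}\Big(\frac2qY-\zeta(1-\zeta)\Big). \tag{5}$$
Where $k$ is continuous and locally of bounded variation,
$$dH=\tfrac1q|x|^q\,dk. \tag{6}$$
If $k>0$ near infinity and $w$ is fast, then $|w|$ is eventually concave, so $sw'\to0$.

## 3. The shooting curve is unbounded

Fix $s_0=e^{t_0}$. Let $[0,d^*)$ be the maximal interval of parameters for which $w_d$ extends to $(0,s_0]$. Define
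$$\Gamma(d)=\dot x_d(t_0)+ix_d(t_0)\in\mathbb C .$$

**Proposition 5.** *Under (O), $\Gamma$ is unbounded on $[0,d^*)$.*

*Proof.* Put $E(d)=\int_{-\infty}^{t_0}(\dot x_d^2+x_d^2/4)\,dt$. Then $x_d^2\le2E(d)$ on $(-\infty,t_0]$.

**Step 1.** *For every $\lambda>0$ and $d_1\ne d_2$, the function $\varphi=x_{d_1}-x_{d_2}$ has at most*
$$C\lambda^{-2}\big(E(d_1)+E(d_2)\big)+C_\lambda \tag{7}$$
*zeros in $(-\infty,t_0]$. Here $C=C(q)$, and $C_\lambda$ does not depend on $d_1,d_2$.*

Write $\mathbf x=(x_{d_1},x_{d_2})$. Let $\mu(\xi)=(\xi_1^p-\xi_2^p)/(\xi_1-\xi_2)\ge0$, extended continuously to the diagonal. Then $-\ddot\varphi+\varphi/4=k\mu(\mathbf x)\varphi$.

The function $\mu$ is homogeneous of degree $q-2$ and is $C^1$ off the origin. Therefore the vector field
$$\chi(\xi)=\frac{\mu(\xi)\,\xi}{\lambda^q+|\xi_1|^q+|\xi_2|^q}$$
is $C^1$, with $\chi(0)=0$, $|\chi|\le C\lambda^{-1}$ and $|D\chi|\le C\lambda^{-2}$. The equations for $x_{d_1}$ and $x_{d_2}$ give
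$$k\mu(\mathbf x)=\chi(\mathbf x)\cdot\big(\tfrac14\mathbf x-\ddot{\mathbf x}\big)+\frac{k\lambda^q\mu(\mathbf x)}{\lambda^q+|x_{d_1}|^q+|x_{d_2}|^q}.$$
The last term is at most $C\lambda^{q-2}k^+$.

Let $I$ be the interval between two consecutive zeros of $\varphi$. Rescale $\varphi$ so that $\int_I(\dot\varphi^2+\varphi^2/4)=1$; then $\varphi^2\le2$ on $I$. Put $E_I=\int_I(|\dot{\mathbf x}|^2+|\mathbf x|^2/4)$. Test the equation with $\varphi$ and integrate the term containing $\ddot{\mathbf x}$ by parts. This gives
$$1\le C\lambda^{-2}E_I+C\lambda^{-1}E_I^{1/2}+C\lambda^{q-2}\int_Ik^+\varphi^2 .$$

By (O), $k^+$ is bounded on $(-\infty,t_0]$ and tends to $0$ at $-\infty$. So there are $T_\lambda$ and $\ell_\lambda>0$ such that the last term is at most $1/2$ whenever $I\subset(-\infty,T_\lambda]$ or $|I|\le\ell_\lambda$. Each such interval has $E_I\ge c(q)\lambda^2$. The number of other intervals is bounded in terms of $\lambda$. This proves (7).

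**Step 2.** *If $|\Gamma|\le M$ on $[0,d^*)$, then $E$ is bounded.*

Let $\psi=\partial_dx_d$ and $P(d)=\int_{-\infty}^{t_0}k|x_d|^q\,dt$. Since $\frac d{dt}(\dot x\psi-x\dot\psi)=(q-2)kx^p\psi$, we have, for $D<d^*$,
$$\frac{q-2}qP(D)=\operatorname{Im}\int_{\Gamma|_{[0,D]}}\bar z\,dz .$$
For $\xi$ off the curve, let $\Delta(\xi)$ be the increment of $\arg(\Gamma-\xi)$ over $[0,D]$. The identity $\int_{|\xi|<M}(z-\xi)^{-1}dA(\xi)=\pi\bar z$ holds for $|z|\le M$. By Fubini's theorem,
$$\frac{q-2}qP(D)=\frac1\pi\int_{|\xi|<M}\Delta(\xi)\,dA(\xi). \tag{8}$$

Let $Z_D$ be the largest number of zeros in Step 1 for $d_1,d_2\in[0,D]$. Fix $d_0\in[0,D]$ and put $\varphi=(x_d-x_{d_0})/(d-d_0)$. Take the continuous argument of $\dot\varphi+i\varphi$ that lies in $(0,\pi/2)$ near $t=-\infty$. It is continuous in $d\ne d_0$, and it crosses multiples of $\pi$ only upward, at zeros of $\varphi$. At $t_0$ it therefore lies in $(0,(Z_D+1)\pi)$. So $\arg(\Gamma(d)-\Gamma(d_0))$ has oscillation at most $(Z_D+1)\pi$ on each side of $d_0$.

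Given $\xi$, choose $\Gamma(d_0)$ to be a point of $\Gamma([0,D])$ nearest to $\xi$. Then
$$\operatorname{Re}\frac{\Gamma(d)-\Gamma(d_0)}{\Gamma(d)-\xi}=1-\operatorname{Re}\frac{\Gamma(d_0)-\xi}{\Gamma(d)-\xi}\ge0 .$$
On each side of $d_0$, suitable continuous arguments of $\Gamma-\xi$ and $\Gamma-\Gamma(d_0)$ thus differ by at most $\pi/2$. Hence $|\Delta(\xi)|\le2\pi(Z_D+2)$.

Now $E=P+(x\dot x)(t_0)$, and $Z_D$ is nondecreasing in $D$. By (8) and (7),
$$\max_{[0,D]}E\le C_M(Z_D+1)\le C_M'\lambda^{-2}\max_{[0,D]}E+C_{M,\lambda}.$$
Taking $\lambda$ large bounds $E$ independently of $D$.

**Step 3.** *$E$ is not bounded.*

Otherwise $|x_d|\le C$ on $(-\infty,t_0]$ for all $d<d^*$. By (O), $Y<\varepsilon(1-\varepsilon)$ on an interval $(0,s_1]$ independent of $d$. Since $\zeta(0+)=1$, equation (4) gives $\zeta\ge1-\varepsilon$ there. So $0<w_d\le Cs^{1-\varepsilon}$, and (3) yields
$$ds_1\le C+C\int_0^{s_1}\tau^{b-1-p\varepsilon}\,d\tau<\infty.$$
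Thus $d^*<\infty$. By continuous dependence, $|x_{d^*}|\le C$ wherever it is defined in $(-\infty,t_0]$. So it extends to $t_0$, and so do its neighbours. This contradicts the definition of $d^*$. ∎

## 4. Proof of Theorem 1(a)

By (S), we can choose $s_0$ so that $k$ is positive, continuous and nonincreasing on $[s_0,\infty)$. There, both $H$ and $w'^2/2+a|w|^q/q$ are nonincreasing. In particular, $w_d$ is global for $d<d^*$. Proposition 5 and Lemma 4(ii) give
$$\limsup_{d\uparrow d^*}N(d)=\infty. \tag{9}$$
Since $ww'\ge-2H$ on $[s_0,\infty)$, we also have:

> **(T)** If $H(s_1)<0$ for some $s_1\ge s_0$, then $w$ is slow and has no zero in $[s_1,\infty)$.

All parameters below lie in $(0,d^*)$.

**Lemma 6.** *If $N(d)<\infty$, then either $w_d$ is fast, or $w_d$ and all nearby regular solutions are slow with the same number of zeros.*

*Proof.* We may assume that $w=w_d>0$ on some $[s_1,\infty)$ with $s_1\ge s_0$. By concavity, $w'>0$ there. If $H<0$ somewhere on this interval, (T) gives the second alternative. So let $H\ge0$.

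Suppose that $\zeta<1$ somewhere. By (4) and (5), $s\zeta'\le-b\zeta(1-\zeta)$ from that point on. So $\zeta$ decays like a power of $s$, and $w$ is fast.

Otherwise $\zeta\ge1$, so $w'\ge w/s\ge c>0$. Since $\int_{s_1}^\infty aw^p\le w'(s_1)$, we get $\int^\infty as^p<\infty$. Nearby solutions satisfy $|\tilde w|\le Cs$ by the energy bound. For a large fixed $s_2$ and all $s\ge s_2$, they therefore satisfy
$$\tilde w'(s)\ge\tilde w'(s_2)-C^p\int_{s_2}^\infty a\tau^p\,d\tau\ge c/2 .$$
This gives the second alternative. ∎

**Lemma 7.** *For small $d$, $w_d$ is positive and slow.*

*Proof.* Suppose this fails along a sequence $d\to0$. Then there is a first $m>s_0$ with $w_d'(m)=d/2$. We have $m\to\infty$, and $ds/2\le w_d\le2ds$ on $[s_0,m]$. By (T), $H(m)\ge0$.

By (3) and (5), $H(s_0)=O(d^q)$. So (6) gives $\int_{s_0}^ms^{1+b}|dk|\le C$, and therefore $k-k_\infty=O(s^{-1-b})$.

On the other hand, $d/4\le\int_{s_0}^maw_d^p\le(2d)^p\int_{s_0}^mks^{b-1}ds$. Thus $\int^\infty ks^{b-1}ds=\infty$, which forces $k_\infty>0$. These two conclusions contradict (S). ∎

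**Lemma 8.** *Let $w_A$ be fast with $j$ zeros, and suppose that $N>j$ on $(A,e)$. Then some $w_d$ with $d\in(A,e)$ is slow with exactly $j+1$ zeros.*

*Proof.* Let $z=z(d)$ be the $(j+1)$-st zero of $w=w_d$, and let $\sigma=|w'(z)|$. Both depend continuously on $d$, and $z\to\infty$ as $d\downarrow A$. Constants below are uniform for $d$ near $A$.

We first show that
$$z\sigma\le C. \tag{10}$$
Choose $s_1\ge s_0$ beyond the zeros of $w_A$ so that $\zeta(s_1)<\varepsilon$ and $Y(s_1)<\varepsilon(1-\varepsilon)$ for $w_A$. The same inequalities then hold for $w$.

On $[s_1,z]$ we have $H\ge H(z)>0$. While $\zeta\le\varepsilon$, both $|x|$ and $Y$ decrease. At a first point of $[s_1,z)$ with $\zeta=\varepsilon$, formula (5) would therefore give $H<0$. Hence $\zeta<\varepsilon$ and $|w|\le Cs^\varepsilon$ on $[s_1,z)$. Now $|(w-sw')'|=sa|w|^p\le Cs^{-1-b+p\varepsilon}$ is integrable, and (10) follows. In particular, $\sigma\to0$ and
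$$H(z)=z\sigma^2/2\le C\sigma .$$

Suppose that the lemma is false, and change sign so that $w'(z)=\sigma$. There is a first $m>z$ with $w'(m)=\sigma/2$, and $H(m)\ge0$. Indeed, if either statement failed, $w$ would be slow with no further zero. Since $w''(m)<0$, the point $m$ depends continuously on $d$. So $m$ takes *every* sufficiently large value as $d\downarrow A$.

On $[z,m]$ we have $\sigma(s-z)/2\le w\le\sigma s$. Integrating the equation and (6) gives, respectively,
$$\int_z^mks^{b-1}ds\ge\tfrac12\sigma^{-2b},\qquad \int_{2z\le s\le m}s^{b+1}|dk|\le C\sigma^{-2b-1}. \tag{11}$$
Put $\rho=\sigma^{-3/2}$, which exceeds $2z$ by (10). Splitting the next integral at $\rho$, we find
$$\int_z^ms^b|dk|\le k(s_0)\rho^b+C\rho^{-1}\sigma^{-2b-1}=o(\sigma^{-2b}).$$
Integration by parts in the first inequality of (11) now gives
$$\sigma^{-2b}\le Ck(m)m^b .$$
In particular, $\sigma^{-1}\le C\sqrt m$ and $m\ge4z$. The second inequality of (11) then yields
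$$m^{b+1}\big(k(m/2)-k(m)\big)\le C\sigma^{-2b}\sigma^{-1}\le Ck(m)m^{b+1/2}.$$

Thus $k(m/2)/k(m)\le1+Cm^{-1/2}$ for all large $m$. Multiplying over $m=2s,4s,8s,\dots$ gives $k_\infty\ge k(s)\exp(-Cs^{-1/2})$. This contradicts (S). ∎

**Construction of the sequences.** By Lemma 6, the set
$$\Omega_j=\{d: w_d\text{ is slow and }N(d)=j\}$$
is open. By Lemma 7 and (9), $\Omega_0$ has a component $(0,A_0)$ with $A_0<d^*$. Lower semicontinuity gives $N(A_0)=0$, so $w_{A_0}$ is fast.

Given $A_{j-1}$, use (9) to choose $e\in(A_{j-1},d^*)$ with $N(e)>j$. Put
$$A=\max\{d\in[A_{j-1},e]:N(d)\le j-1\}.$$
Then $N\ge j>N(A)$ on $(A,e]$, so $w_A$ is fast by Lemma 6. Lemma 8 gives a slow $w_d$ with $d\in(A,e)$ and $N(d)=N(A)+1$. This number must equal $j$.

Let $(A_j^*,A_j)$ be the component of $\Omega_j$ containing $d$. Then $A\le A_j^*<A_j\le e$, and lower semicontinuity gives $N(A_j)=j$. Since $A_j\notin\Omega_j$, the solution $w_{A_j}$ is fast. This proves (FS). ∎

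## 5. Proof of Theorem 1(b)

Let $s_R$ correspond to $R$, and let $k$ be monotone on $[s_0,\infty)$, with $s_0>s_R$. We claim that fast solutions have uniformly bounded data at $s_0$, and a uniformly bounded number of zeros in $[s_0,\infty)$.

The claim suffices. On $(s_R,s_0]$ we have $a'\ge-Ca$, so $w'^2/2+a|w|^q/q$ is uniformly bounded there. Hence so is $w$, and Sturm comparison bounds its number of zeros. Regular solutions have no zeros in $(0,s_R]$.

*Case 1: $k$ is nondecreasing.* For a fast solution, $(w-sw')'=saw^p$ shows that $\int^\infty sa<\infty$. Hence $\liminf_{s\to\infty}H=0$ by (5). As $H$ is nondecreasing, $H\le0$ on $[s_0,\infty)$. This excludes zeros and bounds the data at $s_0$.

*Case 2: $k$ is nonincreasing.* Failure of (S) means that $k_\infty>0$ and $k-k_\infty\le Cs^{-1/2}$. A fast solution has $H(\infty)=0$, hence $H\ge0$, and $|x|^q\le C(1+H)$. By (6), $\log(1+H)\le C(k-k_\infty)$. So $H$, $x$ and $\dot x$ are uniformly bounded on $[s_0,\infty)$.

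Let $z\ge s_0$ be a zero, and let $\sigma=|w'(z)|$. The energy inequality gives $|w'|\le\sigma$ beyond $z$, so $|x|^q\le C\min\{1,\sigma^2s\}$ there. By (6) and Fubini's theorem,
$$\tfrac12z\sigma^2=H(z)\le C\int_z^\infty\min\{1,\sigma^2s\}\,|dk|\le C\sigma^2\int_0^{\sigma^{-2}}\tau^{-1/2}d\tau\le C\sigma .$$
Thus $z\sigma\le C$.

If there is a preceding zero $z'\ge s_0$, concavity gives $|w|\le z\sigma\le C$ on $[z',z]$. So $Y\le Cs^{-b}$ there. By (4), $\zeta$ cannot pass from $+\infty$ to $-\infty$ while $Y<1/4$. Hence $z'\le s_1$ for a fixed $s_1$.

So there is at most one zero beyond $s_1$. Sturm comparison bounds the number of zeros in $[s_0,s_1]$. ∎

## 6. Proof of Theorem 2

For $d>0$, a regular solution that reaches $s_R=e^{t_R}$ has $sw'>w>0$ there. Hence $H(s_R+)>0$. If $k$ is nondecreasing on $(s_R,\infty)$, Case 1 above shows that this solution cannot be fast.

Otherwise $k$ is first nondecreasing and then nonincreasing on $(s_R,\infty)$, and $\dot k\le-c_0k$ on some $[s_0,\infty)$ with $c_0>0$. So (S) holds and Section 4 applies.

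Every solution that reaches $s_R$ is global, by the energy estimate for a positive $C^1$ weight. On $(0,s_R]$, $w_d$ increases with $d$. This proves the assertion for $d\ge d^*$.

**Step 1: $N(d)<\infty$ for $d<d^*$.** Otherwise $H\ge0$ on $[s_0,\infty)$, and (6) gives $\int^\infty k|x|^qdt<\infty$. On a nodal interval $I$ beyond $t_0$, the quantity $E_I=\int_I(\dot x^2+x^2/4)$ satisfies
$$E_I=\int_Ik|x|^q\le CE_I^{q/2}.$$
So each such interval contributes at least a fixed positive amount to the integral, a contradiction.

**Step 2: nondegeneracy.** Let $w=w_A$ be fast, with limit $L$. Put $\psi=\partial_dx_d|_{d=A}$ and $\Psi=\sqrt s\,\psi$. By (L), $\Psi'$ has a limit $\Lambda$. We show that $L\Lambda<0$. This gives nondegeneracy, since every solution of the linearized equation that is $O(s)$ at $0$ is a multiple of $\Psi$.

Define
$$W=x\dot\psi-\dot x\psi=w\Psi'-w'\Psi .$$
Then $\dot W=-(p-1)kx^p\psi$ and $W\to L\Lambda$. For $t>t_R$, put
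$$c=\frac{\dot k}{(p-1)k},\qquad Q=\dot x\dot\psi-\ddot x\psi+cW,\qquad D=\dot x^2-x\ddot x .$$
The function $c$ is nonincreasing. Direct computation gives
$$dQ=W\,dc,\qquad xQ=D\psi+(\dot x+cx)W. \tag{12}$$
On $(t_R,\infty)$, $H$ starts positive, is first nondecreasing and then nonincreasing, and tends to $0$. So $H\ge0$, and $D=2H+(1-2/q)k|x|^q>0$.

We have $\psi>0$ on $(-\infty,t_R]$, and $W(t_R)>0$. We claim that $\psi$ vanishes inside the first nodal interval $I$ of $x$. If $\psi>0$ on $I$, Picone's identity makes the form
$$\int_I\big(\dot v^2+\tfrac14v^2-pk|x|^{p-1}v^2\big)$$
nonnegative for compactly supported $v$. Take $v=(x-\delta)^+$ and let $\delta\to0$. The form tends to $(1-p)\int_I(\dot x^2+x^2/4)<0$, which proves the claim.

At the first zero $t_2$ of $\psi$, we therefore have $W(t_2)<0$. Let $t_1\in(t_R,t_2)$ be the last zero of $W$ before $t_2$. By (12), $Q(t_1)>0$, and $Q$ is nondecreasing for as long as $W\le0$. Also by (12),
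$$\dot W=-\frac{(p-1)k|x|^q}{D}\,Q+G(t)W$$
with $G$ continuous. So $We^{-\int G}$ is nonincreasing while $Q>0$, and $W$ cannot return to zero. Consequently $W<0$ and $Q\ge Q(t_1)>0$ on $(t_1,\infty)$.

It remains to exclude $\Lambda=0$. In that case (L) shows that $x,\dot x,\ddot x,\psi,\dot\psi$ are all $O(e^{-t/2})$. Since $|c|$ is eventually nondecreasing,
$$|c(t)W(t)|\le\int_t^\infty|\dot k|\,|x|^p|\psi|\to0 .$$
Then $Q\to0$, a contradiction.

**Step 3: solutions near $w_A$.** Changing the sign of the whole family if necessary, assume $L>0>\Lambda$. Fix $s_1\ge s_0$ beyond the zeros of $w_A$. Let $s_d\le\infty$ be the first point after $s_1$ at which $w_d$ leaves $(0,2L)$. Then $s_d\to\infty$ as $d\to A$.

On $[s_1,s_d)$, the quotient $\Psi_d=(w_d-w_A)/(d-A)$ satisfies $|\Psi_d''|\le Ca|\Psi_d|$. Gronwall's inequality gives $|\Psi_d|\le Cs$, so $|\Psi_d''|\le Csa\in L^1$. Since $\Psi_d\to\Psi$ in $C^1_{\rm loc}$, both $\Psi_d'$ and $\Psi_d/s$ tend to $\Lambda$ as $d\to A$ and $s\to\infty$ with $s<s_d$.

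Hence $s_d<\infty$ for $d\ne A$ near $A$, and there are two cases.

- If $d>A$, then $w_d(s_d)=0$. So $N(d)>N(A)$.
- If $d<A$, then $w_d(s_d)=2L$ and $s_dw_d'(s_d)\to L$. Thus $\zeta(s_d)\to1/2$ and $Y(s_d)\to0$, so $H(s_d)<0$. By (T), $N(d)=N(A)$.

At all other parameters $N$ is locally constant, by Step 1 and Lemma 6. So $N$ is nondecreasing, and a fast parameter with $j$ zeros must be $\max\{d:N(d)=j\}$. Theorem 1(a) provides one for every $j$. Finally, $A_j\to d^*$ by Step 1. ∎

## 7. Proof of Theorem 3

Put $\theta=\frac12+\nu^{-1}\big(\frac{n-2}2-\alpha\big)>\frac12$, and set $w=s^\theta y(t)$, $X=(y,\dot y)$. Then
$$\ddot y+(2\theta-1)\dot y-\theta(1-\theta)y+\gamma(t,y)=0,\qquad Y=\gamma/y .$$
Here $\gamma=c_1(r)f_\alpha(c_2(r)y,r)$, where $c_1$ and $c_2$ have positive limits. So $\gamma$ converges to a function $\gamma_\infty$ with the properties assumed of $f_\infty$. After rescaling $\varpi$, we have $|Y|\le\varpi(|y|)$ for small $y$ and large $t$.

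For the limit equation, the function
$$\mathcal E=\tfrac12\dot y^2-\tfrac12\theta(1-\theta)y^2+\int_0^y\gamma_\infty$$
is coercive and strictly decreases along nonconstant orbits. The hypothesis $y\gamma_\infty>2\int_0^y\gamma_\infty$ implies $y\gamma_\infty>0$. It follows that the nonzero equilibria form a compact set, empty if $\theta\ge1$, on which $\mathcal E<0$.

For every negative $c$ close to $0$, the time-one map of the limit flow therefore sends $\{\mathcal E\le c\}$ into $\{\mathcal E<c\}$. By compactness and iteration, a solution of the full equation with $\mathcal E\le c$ at a sufficiently late time keeps $\mathcal E<c/2$ forever. We call it *trapped* from that time. Then $|y|$ stays away from zero, so $w$ is slow and has no further zero.

**Lemma 9.** *Let $w_*$ be a solution, possibly zero, with $X_*$ bounded as $t\to\infty$. Then solutions near $w_*$ extend to infinity, and for some $s_2$ one of the following holds.*

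*(i) $w_*$ and all nearby solutions are slow and have no zero in $[s_2,\infty)$.*

*(ii) $w_*$ is fast or zero. Every nontrivial nearby solution is either slow with at most one zero in $[s_2,\infty)$, or fast with no zero there and with uniformly bounded limit. If $\zeta(s_2)>1/4$, it is slow with no zero there.*

*Proof.* If $\liminf\mathcal E(X_*)<0$, trapping gives (i). Otherwise the $\omega$-limit set of $X_*$ consists of complete bounded orbits of the limit equation in $\{\mathcal E\ge0\}$. Such an orbit tends to the origin in both time directions, so it is the origin. Thus $X_*\to0$.

Choose a ball $B=\{|X|\le\delta\}$ containing no other equilibrium, with $\varpi(\delta)<3/16$. Take $s_2$ so large that $|X_*|<\delta/2$ beyond it.

We claim that every solution close enough to $w_*$ either stays in $B$ or is trapped from its first exit time. Consider solutions converging to $w_*$, with exit times $t_i$. Then $t_i\to\infty$. After translation by $t_i$, a subsequence converges to a nonzero orbit of the limit equation that stays in $B$ for $t\le0$. This orbit comes from the origin, so $\mathcal E<0$ at $t=0$. The claim follows.

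While $X\in B$, equation (4) preserves the inequality $\zeta>1/4$. So a solution has no further zero, and is slow, once $\zeta>1/4$. This applies in particular after a zero.

The remaining solutions stay in $B$, have no zero, and satisfy $\zeta\le1/4$. They obey $|y|\le Cs^{-1/4}$, so $|Y|\le\varpi(Cs^{-1/4})$, which is integrable against $ds/s$. By (L) they are fast. For them $w'(s)=\int_s^\infty\tau^{-2}Yw\,d\tau$. Hence $\sup_{s\ge s_3}|w|\le2|w(s_3)|$ for a fixed large $s_3$, which bounds their limits.

If $w_*$ itself has $\zeta>1/4$ somewhere beyond $s_2$, move $s_2$ there to obtain (i). Otherwise (ii) holds. ∎

**Lemma 10.** *Consider a connected family of solutions on $[s_1,\infty)$ that contains $0$ and whose nontrivial members have at most $j$ zeros. Then there are $M$ and $T$ such that $|X(t)|<M$ for all members and all $t\ge T$.*

*Proof.* Apply Lemma 4(ii) to the limit equation, written in the form (2). It gives $M$ such that every limit solution with $|X(0)|=M$ has more than $j$ zeros in $0<t<1$. By compactness, the same holds for the full equation on $(t,t+1)$ when $t\ge T$ and $|X(t)|=M$. So $|X(t)|\ne M$ on the family, and connectedness finishes the proof. ∎

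**Existence.** Let $d^*$ now be the supremum of those $D$ for which $w_d$ is global and $N(d)$ is bounded on $(0,D]$. Lemma 9 with $w_*=0$ shows that $d^*>0$, and that $w_d$ is positive and slow for small $d$. By Lemma 10, Lemma 9 applies to every $w_d$ with $d<d^*$.

Suppose that $N$ is bounded on $(0,d^*)$. Lemma 10 bounds $X_d$ uniformly for $t\ge T$. Lemma 4 bounds the solutions from $r=R_{2m+1}$ up to $t=T$, and on each $[R_{2i-1},R_{2i}]$. Convexity bounds them on the remaining intervals, and $w_d\ge ds$ on the first interval gives $d^*<\infty$. Then $w_{d^*}$ obeys the same bounds, and Lemma 9 contradicts the definition of $d^*$. So $N$ is unbounded on $(0,d^*)$.

Put $\iota(d)=N(d)$ if $w_d$ is slow, and $\iota(d)=N(d)+\frac12$ if it is fast. By Lemma 9, $\iota$ is constant near a slow parameter. Near a fast parameter it differs from its value there by at most $\frac12$. Hence
$$A_j^+=\min\{d\in(0,d^*):\iota(d)\ge j+\tfrac12\}$$
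exists, $\iota(A_j^+)=j+\frac12$, and $\iota=j$ on a left neighbourhood of $A_j^+$. Also $\iota=0$ on $(0,A_0^+)$. This is (FS). Negative $d$ are treated by replacing $g(s,w)$ with $-g(s,-w)$.

**Monotonicity of $B_j^\pm$.** By the same symmetry, it suffices to treat $B=B_j^+$ and $B'=B_{j+1}^+$. Flatness at infinity and the contraction principle give a unique solution $v_L$ with limit $L$. It is continuous in $L$, and $v_L/L\to1$ in $C^1_{\rm loc}$ as $L\to0$. Uniqueness gives $B\ne B'$. Suppose that $B'<B$.

Choose $s_1$ beyond $R_{2m+1}$, so large that the maximal interval $[0,L^*)$ for which $v_L$ extends to $[s_1,\infty)$ contains $B$. Write $(w,w')=\rho(\sin\vartheta,\cos\vartheta)$. Evaluation at $s_1$ gives three simple arcs in the half-plane $\{(\vartheta,\rho):\rho\ge0\}$:

- $S$ comes from $v_L$, $0\le L<L^*$, with $\vartheta=\pi/2$ at $s=\infty$.
- $U$ comes from $w_d$, with $d$ running from $0$ to the parameter of $v_B$, and with $\vartheta=-j\pi$ at $s=0$.
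- $U'$ is defined likewise for $v_{B'}$, with $\vartheta=-(j+1)\pi$ at $s=0$.

They start on the line $\rho=0$, in the order $U',U,S$ from left to right. The arcs $U$ and $U'$ are disjoint. A point of $U\cap S$ is a fast solution with $j$ zeros. So, by minimality of $A_j^\pm$, $U$ meets $S$ only at its endpoint $S(B)$. Likewise, $U'$ meets $S$ only at $S(B')$.

The arcs $U'$ and $S([0,B'])$, together with a segment of $\rho=0$, form a Jordan curve. The arc $U$ enters its interior and cannot leave. So $S(B)$ lies inside, and hence so does $S(L)$ for every $L\in(B',L^*)$. Thus the solutions $v_L$ have bounded data at $s_1$ and boundedly many zeros beyond $s_1$.

By Lemmas 10 and 4, along some sequence $L\uparrow L^*$ they converge to a solution $w_*$ on $[s_1,\infty)$ with $X_*$ bounded. Alternative (ii) of Lemma 9 must hold, so $L^*<\infty$. Then $w_*=v_{L^*}$ extends to $[s_1,\infty)$, which contradicts the maximality of $L^*$. Therefore $B<B'$. ∎
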